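# Newton Strata in Moduli Spaces of Abelian Covers

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we determine the dimensions of a series of Newton strata in the moduli space of tame abelian covers of curves. The series includes all strata defined by one generalized Hasse–Witt invariant. There is no restriction on the characteristic, the genus of the base or the ramification.

Faber and van der Geer [FG, Thm. 2.3] showed that the curves of $p$-rank $\le f$ form a locus of pure codimension $g-f$ in $\overline{\mathcal M}_g$. They went on to impose $p$-rank conditions on étale double covers, hoping to find complete subvarieties of $\mathcal M_g$ of dimension $g-2$. We do not settle that problem, and we construct no new complete subvarieties of $\mathcal M_g$. Our subject is the dimension question behind it: how many conditions does a drop in the $p$-rank of a cover impose?

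Let $G$ be an abelian group of order prime to $p$ and $\chi$ a character of $G$. A $G$-cover has a generalized Hasse–Witt invariant $\gamma$, the contribution of $\chi$ to its $p$-rank. Bouw [Bo] gave an upper bound $B$ for $\gamma$ in terms of the genus and the local monodromy. We prove:

*For $0\le f\le B$, the locus of covers with $\gamma\le f$ is empty or pure of codimension $B-f$. For étale cyclic covers it is never empty.*

This follows from a theorem on the Newton polygon of $\chi$. The locus where this polygon returns to the generic one at a given point has codimension equal to the horizontal distance from that point to the preceding vertex (Theorem 1.1).

Glass and Pries [GP] proved the displayed statement for hyperelliptic curves. That the general cover has $\gamma=B$ is due to Nakajima [N] for étale covers and, under restrictions on $p$, to Bouw [Bo] for ramified ones. The generic Newton polygon for covers of $\mathbb P^1$ was found by Lin, Mantovan and Singal [LMS] for at most five branch points and by Blache [Bl] in general. For the smaller strata, [OP], [C] and [OPW] give lower bounds on the dimension, and exact dimensions for certain strata or components.

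The upper bounds on dimension in [FG] and [GP] come from the boundary of the moduli space. For other covers the boundary is harder to use, because $B$ is a minimum of several genera and is not additive under degeneration. We work instead at the generic point of a stratum and write down enough conormal vectors. They are the products of one fixed differential with a space of differentials, so they are automatically independent.

The paper is organized as follows. In §1 we state the theorem. In §2 we bound the codimension from above and in §3 from below. In §4 we derive the consequences for $p$-ranks and Prym varieties, and §5 contains examples.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $2g-2+n>0$. A *$G$-cover* of a smooth $n$-pointed curve $C$ of genus $g$ is a smooth connected projective curve $Y$ with a faithful $G$-action and $Y/G=C$, étale outside the marked points. We allow $G$ to be trivial. We fix the local monodromy and write $\mathcal H$ for the moduli stack of these covers, assumed nonempty. It is étale over $\mathcal M_{g,n}$, and its tangent space at $Y$ is $H^1(Y,T_Y)^G$; see [BR]. Statements about codimension will be checked on étale charts.

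## §1. The Newton polygon of a character

Fix $\chi:G\to k^*$. Put $\chi_i=\chi^{p^i}$ for $i\in\mathbb Z/r$, where $r$ is the number of distinct characters of this form, and put $q=p^r$. For a $G$-cover $Y$ let
$$E_i\subset H_i$$
be the $\chi_i$-eigenspaces of $H^0(Y,\Omega^1)\subset H^1_{\rm dR}(Y)$. Write $h_i=\dim E_i$. The number $d=\dim H_i$ does not depend on $i$.

If $\chi$ is trivial, then $h_0=g$ and $d=2g$. Otherwise, let $a_1,\dots,a_n\in\mathbb Q/\mathbb Z$ be the local exponents of $\chi$. By this we mean that near the $j$th marked point, with local coordinate $t$, the forms in $E_0$ are $t^{-a_j}$ times meromorphic forms on $C$. Riemann–Roch gives
$$h_i=g-1+\sum_j\langle p^ia_j\rangle,\qquad d=2g-2+\#\{j:a_j\ne0\},\tag{1}$$
where $\langle\ \rangle$ is the fractional part.

Over an algebraically closed field we have $H_i=M_i/pM_i$, where $M_i$ is the corresponding eigenspace of $H^1_{\rm cris}(Y)$. Frobenius and Verschiebung give semilinear maps
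$$F:M_i\to M_{i+1},\qquad V:M_{i+1}\to M_i,\qquad FV=VF=p.$$
Modulo $p$, the space $E_i$ is both the kernel of $F$ and the image of $V$, and $V$ acts on regular differentials as the Cartier operator [Od].

The *Newton polygon of $\chi$* is the Newton polygon of $F^r$ on $M_0$. We regard it as a convex function $\nu$ on $[0,d]$ with $\nu(0)=0$. Its slopes lie in $[0,r]$ and its vertices have integer coordinates. Divided by $r$, its slopes are the slopes of the Jacobian of $Y$ that belong to the characters $\chi_i$. We compare $\nu$ with the *$\mu$-ordinary polygon*
$$\mu(x)=\sum_{i\in\mathbb Z/r}\max(0,\;x-d+h_i).$$
We have $\nu(d)=\sum h_i=\mu(d)$, and $\nu\ge\mu$, as we recall in §2.

For an integer $x$ with $0<x\le d$, define
$$Z_x=\{Y\in\mathcal H:\ \nu(x-1)>\mu(x-1),\ \ \nu(x)=\mu(x)\}.$$
This is empty if $\mu(x)=0$. If $\mu(x)>0$, let $c(x)$ be the smallest of the numbers $x-d+h_i$ that are positive. Then $x-c(x)$ is the left end of the edge of $\mu$ lying over $[x-1,x]$.

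**(1.1) Theorem.** *The locus $Z_x$ is locally closed in $\mathcal H$. It is either empty or pure of codimension $c(x)$.*

The proof consists of Lemma 2.2 and Propositions 2.3 and 3.3.

## §2. An upper bound for the codimension

The arguments in this section are standard. The first lemma is a form of Oort's purity lemma [O1, 1.6].

**(2.1) Lemma.** *Let $S$ be an irreducible variety over $k$ and $\phi$ a $q$-linear endomorphism of a vector bundle on $S$, with generic semisimple rank $b$.*

*(i) The semisimple rank is lower semicontinuous. The locus where it is less than $b$ is empty or pure of codimension $1$.*

*(ii) For $f\le b$, every component of the locus where it is at most $f$ has codimension at most $b-f$.*

*Proof.* We may assume $S$ affine. The scheme $P$ of vectors fixed by $\phi$ is affine and étale over $S$. Its geometric fibres are $\mathbb F_q$-vector spaces whose dimension is the semisimple rank. The zero section is open and closed. Hence the linearly independent $m$-tuples form an open and closed subscheme $P_m$ of the $m$th fibre power of $P$.

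The image $S_m$ of $P_m$ in $S$ is open, and it is the locus of rank $\ge m$. In particular $S_{b+1}$ is empty. The separated étale map $P_b\to S_b$ therefore has geometric fibres of constant cardinality, so it is finite. By Chevalley's theorem $S_b$ is affine, and its complement is empty or pure of codimension $1$. This proves (i).

Let $Z$ be a component as in (ii). If $b>f$, then by (i) $Z$ lies in an irreducible divisor of $S$ on which the generic rank is less than $b$. Repeating this, we reach $Z$ in at most $b-f$ steps. $\square$

To apply this to Newton polygons we divide an exterior power of Frobenius by a power of $p$, as Goldring and Nicole do in [GN].

**(2.2) Lemma.** *Let $y$ be an integer with $0\le y\le d$. Then $\nu(y)\ge\mu(y)$, and the locus where $\nu(y)>\mu(y)$ is closed. Let $S$ be an irreducible subvariety of a chart of $\mathcal H$ whose generic polygon has a vertex at $(y,\mu(y))$. Then this locus meets $S$ in a subset that is empty or pure of codimension $1$.*

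*Proof.* Take an affine chart, and lift it together with its Frobenius to a smooth formal scheme over $W(k)$. Crystalline cohomology gives vector bundles $\mathcal M_i$ on the lift, reducing to the bundles $H_i$. It also gives semilinear maps $F:\mathcal M_i\to\mathcal M_{i+1}$.

Locally, choose a basis of $\mathcal M_i$ of which $h_i$ members lift a basis of $E_i$. The map $F$ sends these members into $p\mathcal M_{i+1}$. Any $y$ basis vectors include at least $y-d+h_i$ of them. So $\wedge^yF$ is divisible by $p^{\max(0,\,y-d+h_i)}$ on $\wedge^y\mathcal M_i$. It follows that $p^{-\mu(y)}\wedge^yF^r$ preserves $\wedge^y\mathcal M_0$, whence $\nu(y)\ge\mu(y)$.

Reduce this operator modulo $p$. Its semisimple rank at a point is the number of ways of choosing $y$ of the $d$ slopes of $\nu$ with sum $\mu(y)$. This number is $0$ exactly when $\nu(y)>\mu(y)$. It is $1$ when $(y,\mu(y))$ is a vertex of $\nu$. Now apply Lemma 2.1(i). $\square$

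In particular $Z_x$ is locally closed.

**(2.3) Proposition.** *Every component of $Z_x$ has codimension at most $c(x)$.*

*Proof.* Put $x_0=x-c(x)$. On $[x_0,x]$ the function $\mu$ is linear, so $\nu-\mu$ is convex and nonnegative there. At a point of $Z_x$ it is therefore positive on all of $[x_0,x)$. If $Z_x$ is nonempty, it follows that $x_0>0$ and that $\mu$ changes slope at $x_0$.

Let $Z$ be the closure of a component of $Z_x$ in a chart. Let $S\supset Z$ be irreducible and closed, with generic polygon $\nu_S$. By Lemma 2.2 we have $\nu_S(x)=\mu(x)$. So the zeros of $\nu_S-\mu$ in $[x_0,x]$ form an interval $[y,x]$; write $y=y(S)$.

If $y=x$, the generic point of $S$ lies in $Z_x$, and $S=Z$. Suppose $y<x$. Then $\nu_S$ changes slope at $y$. For $y=x_0$ this holds because $\mu$ does, and for $y>x_0$ because $\nu_S>\mu$ just to the left of $y$. On $Z$ we have $\nu(y)>\mu(y)$. Lemma 2.2 gives an irreducible divisor $S'\subset S$ that contains $Z$ and has $y(S')\ge y+1$.

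Starting with a component of the chart, we thus reach $Z$ in at most $x-x_0$ steps. $\square$

## §3. Conormal vectors

Let $S$ be a smooth irreducible locally closed subvariety of a chart of $\mathcal H$. Let $K$ be its function field and $Y/K$ the generic cover. In this section $H_i$ and $E_i$ are the eigenspaces for $Y/K$, and a bar denotes extension of scalars to $\overline K$. We call a subspace of $H_i$ *horizontal* if it is stable under the Gauss–Manin connection $\nabla$.

Multiplication by a single differential is a familiar way to constrain flat subbundles in characteristic $0$; see for instance Landesman and Litt [LL]. We use it in the following form.

**(3.1) Lemma.** *Let $W\subset H_i$ be horizontal, and suppose $W+E_i\ne H_i$. Then*
$$\operatorname{codim}S\ \ge\ \dim(W\cap E_i).$$

*Proof.* Cup product pairs $H_i$ perfectly with the $\chi_i^{-1}$-eigenspace of $H^1_{\rm dR}(Y)$. The annihilator of $E_i$ consists of the regular differentials in that eigenspace. So there is a nonzero regular differential $\beta$, with character $\chi_i^{-1}$, that is orthogonal to $W$.

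The Kodaira–Spencer map
$$\kappa:\operatorname{Der}_k(K)\longrightarrow H^1(Y,T_Y)^G$$
is the inclusion of the tangent space of $S$ in that of $\mathcal H$. Since $p$ does not divide $|G|$, its target is Serre dual to $H^0(Y,(\Omega^1)^{\otimes2})^G$. For regular differentials $\alpha,\beta$ and a derivation $\partial$ we have, by [Ka, 1.4.1.7],
$$\langle\nabla_\partial\alpha,\beta\rangle=\pm\langle\kappa(\partial),\alpha\beta\rangle .$$

Take $\alpha\in W\cap E_i$. Then $\alpha\beta$ is $G$-invariant. The left side vanishes because $\nabla_\partial\alpha\in W$, so $\alpha\beta$ is conormal to $S$. As $Y$ is integral, the map $\alpha\mapsto\alpha\beta$ is injective. $\square$

We now assume that the generic point of $S$ lies in $Z_x$, and look for a suitable $W$. Put
$$I=\{i\in\mathbb Z/r:\ x-d+h_i>0\},\qquad s=|I|.$$
The slope of $\mu$ on $[x-1,x]$ is $s$. By the definition of $Z_x$, the first $x$ slopes of $\nu$ are less than $s$. Since $\nu\ge\mu$, the remaining slopes are at least $s$.

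Over $\overline K$, let $M'_i$ be the intersection of $M_i$ with the part of $M_i[1/p]$ on which $F^r$ has slopes less than $s$. These are direct summands of rank $x$, carried into one another by $F$ and $V$. Put $H'_i=M'_i/pM'_i\subset\overline H_i$. The next lemma is the easy part of the Hodge–Newton decomposition (cf. [MV]).

**(3.2) Lemma.**

*(i) If $i\notin I$, then $F:M'_i\to M'_{i+1}$ is bijective.*

*(ii) If $i\in I$, then $V(H'_{i+1})=H'_i\cap\overline E_i$ has dimension $x-d+h_i$. Moreover, $H'_{i+1}$ is the full inverse image of $H'_i$ under $V:\overline H_{i+1}\to\overline H_i$.*

*Proof.* The space $H'_i\cap\overline E_i$ is the kernel of $F$ on $H'_i$. Since $FV=VF=p$ and the $M_i'$ are torsion-free, it equals $V(H'_{i+1})$. Its dimension $e_i$ is the length of $M'_{i+1}/FM'_i$. Taking the determinant of $F^r$ on $M'_0$, we find
$$\sum_i e_i=\nu(x)=\mu(x)=\sum_i\max(0,\,x-d+h_i).$$
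A dimension count in $\overline H_i$ gives $e_i\ge\max(0,\,x-d+h_i)$. Hence equality holds for every $i$.

For $i\notin I$ we get $e_i=0$, which is (i). For $i\in I$ we get the stated dimension, and also $H'_i+\overline E_i=\overline H_i$. So the map $\overline H_{i+1}/H'_{i+1}\to\overline H_i/H'_i$ induced by $V$ is surjective. Both spaces have dimension $d-x$, so it is also injective. $\square$

The horizontal subspaces in the next proof are made from $0$ by applying $F$ and $V^{-1}$, as in the canonical filtration of Ekedahl and Oort [O2].

**(3.3) Proposition.** *Every component of $Z_x$ has codimension at least $c(x)$.*

*Proof.* Let $S$ be the smooth locus of a component, taken with its reduced structure. Define $T:M'_{i+1}\to M'_i$ by
$$T=V\quad(i\in I),\qquad T=F^{-1}\quad(i\notin I).$$
This makes sense by Lemma 3.2(i). We have $T^r=p^sF^{-r}$, and all slopes of $F^r$ on $M'_i$ are less than $s$. Hence $T$ is nilpotent modulo $p$.

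We claim that the kernels of the powers of $T$ on the $H'_i$ are defined over $K$ and horizontal. Over $K$, Frobenius and Verschiebung are linear maps
$$F:H_i^{(p)}\to H_{i+1},\qquad V:H_{i+1}\to H_i^{(p)},$$
where $(p)$ denotes Frobenius pull-back. They are induced by homomorphisms of Jacobians, so they are horizontal for $\nabla$ and the canonical connection on $H_i^{(p)}$. For any subspace $D\subset H_i$, the subspace $D^{(p)}$ is stable under the canonical connection. So the recursion
$$D_i^0=0,\qquad D^{j+1}_{i+1}=\begin{cases}V^{-1}\big((D^j_i)^{(p)}\big),& i\in I,\\[2pt] F\big((D^j_i)^{(p)}\big),& i\notin I,\end{cases}$$
defines horizontal subspaces $D^j_i\subset H_i$. By Lemma 3.2 and induction on $j$,
$$\overline{D^j_i}=\ker\big(T^j|H'_i\big).$$
This proves the claim.

Let $m_i\ge1$ be the least integer such that $T^{m_i}$ kills $H'_i$. Choose $i$ for which $m=m_i$ is maximal, and put $W=D_i^{m-1}$. Then $\overline W$ is a proper subspace of $H'_i$. Since $T^m$ also kills $H'_{i+1}$, we have
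$$T(H'_{i+1})\subset\overline W.$$
So $T:H'_{i+1}\to H'_i$ is not surjective, which forces $i\in I$. Lemma 3.2(ii) now gives $H'_i\cap\overline E_i\subset\overline W$. Therefore
$$(\overline W+\overline E_i)\cap H'_i=\overline W\ne H'_i,$$
and so $W+E_i\ne H_i$. Moreover $\overline W\cap\overline E_i=H'_i\cap\overline E_i$. By Lemma 3.1,
$$\operatorname{codim}S\ \ge\ x-d+h_i\ \ge\ c(x).\qquad\square$$

This completes the proof of Theorem 1.1.

**Remark.** The argument uses that $\chi$ is one-dimensional. For a representation of higher rank, the product in Lemma 3.1 becomes a contraction, which may have a kernel. Some such failure is unavoidable: Raynaud [R] showed that even the generic curve has non-ordinary étale Galois covers of degree prime to $p$.

## §4. Hasse–Witt invariants and Prym varieties

The first consequence extends the theorem of Blache [Bl] to a base of any genus.

**(4.1) Corollary.** *We have $\nu=\mu$ on a dense open subset of $\mathcal H$.*

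*Proof.* Since $\nu(d)=\mu(d)$, a cover with $\nu\ne\mu$ lies in some $Z_x$. Each $Z_x$ has codimension at least $1$. $\square$

The *generalized Hasse–Witt invariant* $\gamma=\gamma(\chi)$ is the semisimple rank of $V^r$ on $E_0$. By duality it is the semisimple rank of $F^r$ on the $\chi^{-1}$-eigenspace of $H^1(Y,\mathcal O_Y)$, and this description also applies to nodal curves. The $p$-rank of $Y$ is the sum of $\gamma(\chi)$ over all characters. Bouw's bound is
$$B=\min_i h_i .$$

**(4.2) Theorem.** *For $0\le f\le B$, the locus in $\mathcal H$ where $\gamma\le f$ is empty or pure of codimension $B-f$.*

*Proof.* The invariant $\gamma$ is the multiplicity of the slope $r$ in $\nu$, and $B$ is its multiplicity in $\mu$. For $f'<B$, the locus where $\gamma=f'$ is therefore $Z_{d-f'}$, and $c(d-f')=B-f'$. By Theorem 1.1 every component of the locus $\gamma\le f$ has codimension at least $B-f$. Lemma 2.1(ii) gives the opposite inequality. $\square$

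For trivial $G$ this is the theorem of Faber and van der Geer on the open part $\mathcal M_g$. For double covers of $\mathbb P^1$ it is that of Glass and Pries.

We turn to existence. Here we degenerate only to curves for which $B$ is additive. Let $G\ne1$ be cyclic and $\chi$ faithful. Put $g_0=0$ if the inertia groups generate $G$, and $g_0=1$ otherwise.

**(4.3) Proposition.** *For every $f$ with $B-(g-g_0)\le f\le B$, there is a cover in $\mathcal H$ with $\gamma=f$.*

*Proof.* If $g=g_0$ this is Corollary 4.1, so assume $g>g_0$. Since $G$ is cyclic, there is a $G$-cover of an $n$-pointed curve $C_1$ of genus $g_0$ with the prescribed local monodromy. By (1), its invariant is at most $B-(g-g_0)$.

At an unmarked point of $C_1$, attach a chain of $g-g_0$ elliptic curves, of which exactly $B-f$ are supersingular. Extend the cover trivially over the chain. We obtain a cover of a stable $n$-pointed curve $C_0$, étale over the nodes. Each elliptic curve contributes its $p$-rank once to every character, so this cover has $\gamma\le f$.

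The cover extends over a connected étale neighbourhood $U$ of $C_0$ in $\overline{\mathcal M}_{g,n}$; see [BR]. By Lemma 2.1(ii), the locus $\gamma\le f$ in $U$ has a component $Z$ of codimension at most $B-f$. We show that $Z$ is not contained in the boundary.

After shrinking $U$, every singular base curve is a chain of smooth curves $X_0,\dots,X_m$. The curve $X_0$ carries the marked points and a $G$-cover, and the cover is trivial over the other $X_j$. Then
$$\gamma=\gamma(X_0)+\sum_{j\ge1}(p\text{-rank of }X_j),\qquad B=B(X_0)+\sum_{j\ge1}g(X_j).$$
Apply Theorem 4.2 to the cover of $X_0$, and with trivial group to the other $X_j$. It shows that the locus $\gamma\le f$ has codimension at least $B-f$ in each boundary stratum. Its part in the boundary thus has codimension greater than $B-f$ in $U$.

So the general point of $Z$ is a cover of a smooth curve. It has $\gamma=f$, because the locus $\gamma<f$ in $\mathcal H$ has larger codimension. $\square$

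For étale covers we have $g_0=1$ and $B=g-1$, so every value occurs.

**(4.4) Corollary.** *Let $g\ge2$ and $0\le f\le g-1$, and let $N>1$ be prime to $p$. In the moduli space of étale cyclic covers of degree $N$ of smooth curves of genus $g$, the locus where a given faithful character has $\gamma\le f$ is nonempty and pure of dimension $2g-2+f$.* $\square$

Suppose that $N=\ell$ is prime and that $p$ generates $(\mathbb Z/\ell)^*$. Then the nontrivial characters form a single Frobenius orbit, and the Prym variety has $p$-rank $(\ell-1)\gamma$.

**(4.5) Corollary.** *Under these assumptions, and for $0\le f\le g-1$, the étale cyclic covers of degree $\ell$ whose Prym variety has $p$-rank at most $(\ell-1)f$ form a nonempty locus, pure of dimension $2g-2+f$. This applies to double covers in every odd characteristic.* $\square$

**Remark.** The locus $V_0(R\mathcal M_g)$ of [FG] is defined by two conditions: the base has $p$-rank $0$, and so does the Prym variety. Each condition separately has its expected codimension, $g$ and $g-1$ respectively. Our argument does not show that the two loci meet properly, since the two spaces of conormal vectors might overlap. Nor does it say whether their intersection has a complete component.

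## §5. Examples

**(5.1) Cyclic triple covers of $\mathbb P^1$.** Let $p\equiv2\pmod3$, so that $r=2$. The covers of signature $(h_0,h_1)$ form a family of dimension $h_0+h_1-1$, and their $p$-rank is $2\gamma$. Let $0\le f\le\min(h_0,h_1)$. By Theorem 4.2, every component of the locus of $p$-rank $\le2f$ has dimension
$$\max(h_0,h_1)-1+f.$$
For odd $p$ these loci are nonempty, by Ozman, Pries and Weir [OPW].

**(5.2) An empty stratum.** Let $p=2$ and take signature $(1,1)$ in (5.1). The covers are
$$y^3=xu^2,\qquad u=(x-1)(x-t),\qquad t\ne0,1.$$
The two eigenspaces are spanned by $\omega_1=dx/y$ and $\omega_2=u\,dx/y^2$. Writing $\omega_1=(u/y^2)^2\,x\,dx$, we find $V\omega_1=\omega_2$. Similarly $V\omega_2=\sqrt{1+t}\;\omega_1$. Every member is therefore ordinary. So the possibility of an empty locus cannot be removed from Theorem 4.2.

**(5.3) A family of $p$-rank zero.** Consider the curves $y^5=f(x)$ with $f$ squarefree of degree $5$, and let $p\equiv2,3\pmod5$. Here $r=4$ and $d=3$, and the $h_i$ are $0,1,2,3$ in some order. Thus $B=0$, and $\mu$ has slopes $1,2,3$. Since $\chi^{-1}=\chi_2$, the polygon $\nu$ is symmetric. The only other possibility for it has slopes $2,2,2$. Hence $Z_3$ is the supersingular locus. As $c(3)=1$, it is empty or pure of dimension $1$ in this two-dimensional family.

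**(5.4) The inner edges.** Consider $y^7=f(x)$ with $f$ squarefree of degree $7m$, and let $p\equiv2,4\pmod7$. For the character with all exponents equal to $1/7$ we have $r=3$ and $d=7m-2$. The $h_i$ are $m-1$, $2m-1$ and $4m-1$. So $\mu$ has slopes $0,1,2,3$ with multiplicities
$$3m-1,\qquad 2m,\qquad m,\qquad m-1.$$
Theorem 4.2 concerns the last of these edges. On the edge of slope $1$, Theorem 1.1 says that $Z_{3m-1+c}$ is empty or pure of codimension $c$, for every $c$ with $1\le c\le2m$.
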